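\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ev}{\operatorname{ev}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{quest}[theorem]{Question}

\title{Universality for period lattices of flexible polyhedral surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A.\,A.~Gaifullin and S.\,A.~Gaifullin proved that the period lattice of a flexible two-periodic polyhedral surface homeomorphic to a plane has at most one degree of freedom. We show that this restriction disappears once an arbitrarily small error in the lattice is allowed. For every compact set of lattices and every $\varepsilon>0$, there is a single embedded surface whose flexes follow every path in this set to within~$\varepsilon$. The least number of faces needed to come $\varepsilon$-close to every lattice in a given region has order $\log(1/\varepsilon)$. We also give a necessary condition and a closely related sufficient condition for a rational curve of lattices with simple real poles to be traced exactly.
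\end{abstract}

\maketitle

\section{Introduction}

Consider a sheet without holes in~$\R^3$, assembled from rigid polygons hinged along their sides and periodic in two directions. Some such sheets can be folded so that the two periods change. In the Miura-ori, for instance, both periods shrink, but the length of one determines the length of the other. The architect S.~Kolchin asked the following question, recorded in~\cite{GG}.

\textit{Can a polyhedral sheet be designed so that its sizes in two directions are controlled independently?}

For periodic sheets, A.\,A.~Gaifullin and S.\,A.~Gaifullin~\cite{GG} proved that exact independent control is impossible. We prove that it is possible with any prescribed accuracy. The angle between the periods can be controlled as well, over an arbitrarily large range. The faces remain exactly rigid, and the sheet remains exactly periodic and free of self-intersections.

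We use the definitions of~\cite{GG}. Let $K$ be a simplicial complex homeomorphic to~$\R^2$, on which the group $\Lambda=\langle\alpha,\beta\rangle\cong\Z^2$ acts freely and simplicially. A \textit{periodic plane} is a map $\theta\colon K\to\R^3$, linear on simplices, that turns $\alpha$ and~$\beta$ into translations by non-collinear vectors~$a$ and~$b$. It is \textit{embedded} if $\theta$ is injective; in general, self-intersections and degenerate triangles are allowed. Its \textit{number of faces} is the number of triangles of~$K/\Lambda$. A \textit{flex} is a continuous family of periodic planes $\theta_t\colon K\to\R^3$ with constant edge lengths, and it is \textit{embedded} if all $\theta_t$ are.

The Gram matrix $G(\theta)$ of $a,b$ lies in the cone $\cP\subset\R^3$ of positive definite symmetric $2\times2$ matrices~$(g_{ij})$. Let $\cG(\theta)\subset\cP$ consist of the Gram matrices of all \textit{positions} of~$\theta$, that is, of all surfaces obtained from~$\theta$ by flexes. The theorem of~\cite{GG} says that $\cG(\theta)$ lies on an algebraic curve. Our main result is that this curve can contain an arbitrarily fine three-dimensional network, along which the surface moves freely.

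\begin{theorem}\label{theorem_main}
Let $\Omega\subset\cP$ be compact and let $\varepsilon>0$. Then there exist an embedded periodic plane~$\theta$ and, for each $G\in\Omega$, an embedded position~$\theta^G$ of~$\theta$ with the following property. For every continuous path $g\colon[0,1]\to\Omega$, there is an embedded flex~$\theta_t$ from $\theta^{g(0)}$ to~$\theta^{g(1)}$ such that
$$
|G(\theta_t)-g(t)|<\varepsilon\qquad\text{for all }t\in[0,1].
$$
For fixed~$\Omega$, the number of faces of~$\theta$ is $O(\varepsilon^{-3})$.
\end{theorem}

The surface does not depend on the path. Since the endpoints of the flex depend only on the endpoints of the path, such flexes can be concatenated indefinitely without accumulating error. The motion can also be confined to an arbitrarily thin layer: contract the surface by a large integer factor~$n$ and pass to the sublattice~$n\Lambda$.

If we only wish to approach each lattice, without prescribing the route, then far fewer faces suffice.

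\begin{theorem}\label{theorem_log}
Let $\Omega\subset\cP$ be a compact set with non-empty interior. Let $n(\varepsilon)$ be the least number of faces of a periodic plane~$\theta$ such that every point of~$\Omega$ is within~$\varepsilon$ of~$\cG(\theta)$. Then there are $c,C>0$ such that
$$
c\log(1/\varepsilon)\le n(\varepsilon)\le C\log(1/\varepsilon)
$$
for all small~$\varepsilon$. The upper bound is attained with embedded surfaces and embedded flexes.
\end{theorem}

A small error in the lattice can be corrected by a linear map close to the identity. Hence a suitable surface with $n$ faces attains \emph{every} lattice in~$\Omega$ if its edges may be strained by an amount exponentially small in~$n$.

Next we ask which curves are traced exactly. We consider rational curves whose poles are real and simple. Given a compact arc of such a curve in~$\cP$, a fractional linear change of parameter brings the curve to the form
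\begin{equation}\label{eq_G}
G(s)=G_\infty+\sum_{j=1}^N\frac{R_j}{s+s_j},\qquad G(s)\in\cP\ \text{ for all }s>0.
\end{equation}
Here the numbers $s_j>0$ are distinct, the $R_j$ are non-zero real symmetric matrices, and the arc corresponds to a segment $J\subset(0,\infty)$ of positive length. We regard symmetric matrices as bilinear forms on~$\Lambda$.

\begin{theorem}\label{theorem_exact}
Let $G(s)$ and~$J$ be as above.

\textup{(a)} If $G(J)\subset\cG(\theta)$ for a periodic plane~$\theta$, then the kernel of each~$R_j$ contains a non-zero vector $\lambda_j\in\Lambda$, and the function $G(s)(\lambda_j,\lambda_j)$ is non-negative at $s=-s_j$.

\textup{(b)} If the kernel of each~$R_j$ contains a non-zero vector of~$\Lambda$, and there is no real~$s$ for which $G(s)$ is negative definite, then there is a flex $\theta_s$, $s\in J$, with $G(\theta_s)=G(s)$.
\end{theorem}

Near the pole $-s_j$, the sign condition in~(b) implies the inequality in~(a) and follows from its strict version. Away from the poles it is an additional assumption, so Theorem~\ref{theorem_exact} falls short of a complete classification. We do not claim that the surfaces in~(b) are embedded.

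Let us compare these results with earlier work. The proof in~\cite{GG} uses places of fields, as does the proof by Connelly, Sabitov, and Walz~\cite{CSW} of Sabitov's theorem~\cite{Sab} on the volume of a flexible polyhedron. The existence of the vectors~$\lambda_j$ in~(a) is a direct consequence of the key lemma of~\cite{GG}. The inequality in~(a) is a periodic counterpart of the zero-sum cycles of Gallet, Grasegger, Legersk\'y, and Schicho~\cite{GGLS}. We prove it by mapping the surface to a tree, in the manner of Culler and Shalen~\cite{CS}.

Glazyrin and Pak \cite[Theorem~A.2]{GP} found a periodic surface, not homeomorphic to a plane, whose lattice has three degrees of freedom. The closest predecessor of Theorem~\ref{theorem_main} is a theorem of Milton~\cite{Mil}: each path of lattices is approximated by a periodic framework of bars and pivots designed for that path. Neither construction is subject to the obstruction of~\cite{GG}. For sheets without holes, Nassar~\cite{Nas} gave a counting rule for infinitesimal flexes, and Cheng et al.~\cite{Che} identified symmetries that force a finite flex to exist. Pratapa, Liu, and Paulino~\cite{PLP} changed the Poisson ratio of a tessellation by switching individual rows between two branches of their motion. We use the same principle. The new point is to construct rows that can be switched at any prescribed value of the period and that change both the width and the shear of the sheet.

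We leave two questions open.

\begin{quest}
Are the conditions of Theorem~\ref{theorem_exact}(a) sufficient? They make sense at the poles of any algebraic curve; are there further obstructions in positive genus?
\end{quest}

\begin{quest}
Can the surface in Theorem~\ref{theorem_main} have $O(\log(1/\varepsilon))$ faces? Can it be intrinsically flat?
\end{quest}

\section{Examples}\label{section_examples}

For $0<r\le1/2$, put
$$
w=\sqrt{1-r^2},\qquad u=(r,w,0),\qquad u'=(r,-w,0),\qquad p=u+u',\qquad E=(0,0,1).
$$
Let $Z_r$ be the infinite \textit{zigzag} with consecutive vertices $\ldots,0,u,p,p+u,2p,\ldots$ Its edges have length~$1$. Suppose that a vector $e=e(r)$ is such that $|e|$, $(e,u)$, and~$(e,u')$ do not depend on~$r$. Then $Z_r$, moved along~$e$, sweeps out a strip of parallelograms that stay rigid as $r$ varies. This applies to $e=E$ and, for fixed $k>0$, to
\begin{equation}\label{eq_v}
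v_\pm=\bigl(0,\ k/w,\ \pm k\sqrt{4-w^{-2}}\,\bigr).
\end{equation}
Using $v_+$ and~$v_-$ alternately, we obtain the Miura-ori. Its periods are $p$ and $(0,2k/w,0)$, so its Gram matrix moves along the hyperbola $(4-g_{11})g_{22}=16k^2$, $g_{12}=0$.

Now take a plane convex quadrilateral with hinges along both diagonals. It can be folded along either diagonal, and it can pass from one motion to the other when it is flat. Our construction inserts such a quadrilateral into a stack of strips so that it becomes flat at a prescribed value of~$r$.

To illustrate Theorem~\ref{theorem_exact}, consider a compact arc in~$\cP$ of the hyperbola
$$
(g_{11}-h_1)(g_{22}-h_2)=c\ne0,\qquad g_{12}=\mathrm{const}.
$$
If $h_1<0$ or $h_2<0$, then by~(a) no periodic plane traces this arc, although the key lemma of~\cite{GG} does not exclude it. If $h_1,h_2>0$, then the arc is traced. Indeed, the part of the hyperbola where $g_{11},g_{22}\le0$ is empty, a point, or a compact arc. Compose the parametrization with a real rational map of degree two whose real values omit only a small neighbourhood of this part, and apply~(b).

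Finally, fix $G_\infty\in\cP$, the poles~$-s_j$, and any non-zero homomorphisms $\xi_j\colon\Lambda\to\Z$. The hypotheses of~(b) hold for $R_j=c_j\,\xi_j\otimes\xi_j$ whenever all $c_j\ne0$ are small. Thus the poles and residues satisfy no further algebraic relations. Three pairwise non-proportional~$\xi_j$ give a twisted cubic.

\section{Notation}\label{section_notation}

We shall use two results of \cite[Section~4]{GG}.

\begin{theorem}[\cite{GG}]\label{theorem_GG}
For fixed $K$ and fixed edge lengths, the Gram matrices of all periodic planes $K\to\R^3$ lie in a real algebraic set of dimension at most one.
\end{theorem}

\begin{lem}[\cite{GG}]\label{lem_GG}
Let $F=\C((\pi))$ and $\cO=\C[[\pi]]$. Suppose that the vertices of~$K$ are mapped to~$F^3$ so that $\Lambda$ acts by translations and all squared edge lengths lie in~$\cO$. Then $\Lambda$ has a basis $\lambda,\mu$ whose translation vectors satisfy $(\lambda,\lambda),(\lambda,\mu)\in\cO$.
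\end{lem}

In~\cite{GG} the lemma is stated for places of the field generated by independent coordinates. Our version follows by extending the specialization of the coordinates to a place into~$F$ and composing with the place $\pi=0$.

\begin{defin}
A \textit{band} with parameter~$r$ and \textit{displacement} $d=(d_1,d_2,d_3)$, $d_3>0$, is a triangulated surface invariant under translation by~$p$, bounded by the zigzags $Z_r$ and~$Z_r+d$, which is the graph of a function $y=y(x,z)$ over the strip $0\le z\le d_3$. The pair $(d_1,d_2)$ is its \textit{shift}.
\end{defin}

In a flex of a band, both $r$ and~$d$ may vary. Bands with the same~$r$ can be \textit{stacked} by means of translations. The result is a band, and the displacements add. The isometries
$$
(x,y,z)\mapsto(-x,y,z),\qquad (x,y,z)\mapsto(x+r,w-y,z)
$$
preserve~$Z_r$. Therefore a band has four \textit{mirror images}, including itself, with displacements $(\sigma_1d_1,\sigma_2d_2,d_3)$, $\sigma_i=\pm1$. A flex of the band gives flexes of all four. We denote the standard basis of the plane of shifts by $\mathbf e_1,\mathbf e_2$.

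\section{Main result}\label{section_main}

Theorems~\ref{theorem_main} and~\ref{theorem_log} rest on the following lemma, whose proof is given in Section~\ref{section_switch}.

\begin{lem}\label{lem_switch}
Let $I\subset(0,1/2]$ be a segment. There exist $\kappa_0>0$ and positive analytic functions $P_1,P_2$ on $I\times I\times[0,\kappa_0]$ with the following property. For any $\rho\in I$ and $\kappa\in(0,\kappa_0]$, there is a band with $16$ triangles per period that has two flexes $B^0(r)$ and~$B^1(r)$, parametrized by $r\in I$, such that $B^0(\rho)=B^1(\rho)$. Both stay in the layer $-1\le y\le w+1$, and their displacements satisfy
$$
d^1_i(r)-d^0_i(r)=-\kappa^2(r-\rho)^2P_i(r,\rho,\kappa),\qquad i=1,2.
$$
\end{lem}

We call this band a \textit{switch} of \textit{level}~$\rho$ and \textit{strength}~$\kappa$. A \textit{cell} is the stack of the four mirror images of a switch. We use five \textit{states} of a cell. In state~$0$ all four switches follow~$B^0$, and the shift of the cell is zero. In state $v=\pm\mathbf e_i$ the two switches with $\sigma_i=\mp1$ follow~$B^1$, and the other two follow~$B^0$. The shift of the cell is then
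\begin{equation}\label{eq_cell}
2\kappa^2(r-\rho)^2P_i(r,\rho,\kappa)\,v.
\end{equation}
At $r=\rho$ all five states coincide. Thus, in a flex of a stack of cells, we may change the state of any one cell whenever $r$ equals its level.

The next lemma turns a band into a periodic plane.

\begin{lem}\label{lem_close}
Fix $k>0$. A band~$B$ lying in the layer $-k<y<d_2+k$ extends to an embedded periodic plane with periods $p$ and~$2h$, where $h=(d_1,\,d_2+2k/w,\,0)$. A flex of~$B$ satisfying this condition throughout extends to an embedded flex.
\end{lem}

\begin{proof}
Move $Z_r+d$ first along~$v_+$ and then along~$v_-$, see~\eqref{eq_v}, and let $W$ be the surface swept out. If $Z_r+d$ is the graph $y=f(x)$, then the homeomorphism $(x,y,z)\mapsto(x,y-f(x),z)$ turns $W$ into the product of a line and a simple arc. So $W$ is embedded. It lies in the layer $d_2\le y\le d_2+2k/w+1$ and, apart from its boundary, above the plane $z=d_3$.

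The glide reflection $T(x,y,z)=(x,y,d_3-z)+h$ takes $Z_r$ to the free boundary of~$W$. Hence the pieces $T^n(B\cup W)$, $n\in\Z$, form a periodic plane with periods $p$ and~$2h$. The bands~$T^nB$ are pairwise disjoint because $h_2\ge d_2+2k$, and they lie in $0\le z\le d_3$. The interiors of the surfaces~$T^nW$ lie above this layer for even~$n$ and below it for odd~$n$. Since $Z_r\subset B$, we have $d_2+k>w>1/2$, whence $2h_2>2k/w+1$. So the surfaces $T^nW$ with $n$ of the same parity are disjoint too. The construction is continuous in~$B$, and the faces of~$W$ are rigid.
\end{proof}

We take $k=40$ and use only bands satisfying the following condition.
\begin{itemize}
\item[$(*)$] The band is a stack of blocks, each consisting of at most four cells, and all blocks but at most one have a shift with non-negative second coordinate.
\end{itemize}
Relative to its base, a block lies in the layer $|y|\le18$, and the second coordinate of its shift is at least~$-16$. So a band satisfying~$(*)$ lies in the layer $-34\le y\le d_2+34$, and Lemma~\ref{lem_close} applies.

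Now fix~$\Omega$. After a homothety, we may assume that $g_{11}<1$ on~$\Omega$. Take a large integer~$M$, replace the period~$p$ in Lemma~\ref{lem_close} by~$Mp$, and contract the surface by the factor~$M$. The periods become
\begin{equation}\label{eq_ab}
a=(2r,0,0),\qquad b=\frac2M\,(d_1,\ d_2+2k/w,\ 0).
\end{equation}
These formulae make $(r,d_1,d_2)$, with $d_2>-2k/w$, smooth coordinates on the part $g_{11}<1$ of~$\cP$. We fix $M$ so large that $d_2>0$ on~$\Omega$. Then
$$
\Omega\subset I'\times[-L,L]\times[0,L]
$$
for some $L$ and some segment $I'\subset(0,1/2)$. Choose a segment $I\subset(0,1/2)$ containing $I'$ in its interior, and apply Lemma~\ref{lem_switch} to it. It remains to construct bands with the required behaviour of $(r,d_1,d_2)$. All implicit constants below depend only on~$\Omega$.

\begin{proof}[Proof of Theorem~\ref{theorem_main}]
All switches will have strength~$\kappa_0$. Let $\gamma>0$ be small. A \textit{register} of level~$\rho$ is a stack of four cells of levels $\rho-\gamma$, $\rho$, $\rho$, $\rho+\gamma$. It is in state~$v$ if the two outer cells are in state~$v$ and the two inner cells are in state~$-v$. For $v=\pm\mathbf e_i$, its shift is the second difference of~\eqref{eq_cell} with respect to~$\rho$. If $|r-\rho|\le2\gamma$, this equals
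\begin{equation}\label{eq_register}
\bigl(\gamma^2c_i(\rho)+O(\gamma^3)\bigr)v,\qquad c_i(\rho)=4\kappa_0^2P_i(\rho,\rho,\kappa_0)>0.
\end{equation}
In state~$0$ the shift is zero for all~$r$. To change the state of a register, we move $r$ through the values $\rho-\gamma,\rho,\rho+\gamma$ and change each of its cells at the appropriate moment. Meanwhile the shift of this register is~$O(\gamma^2)$, and all other cells keep their states.

Put $\rho_j=j\gamma$, where $j$ runs over the integers for which $\rho_j$ is within~$\gamma$ of~$I'$. Put $m=\lceil L/(c_0\gamma^2)\rceil$, where $c_0>0$ is a lower bound for $c_1$ and~$c_2$ on~$I$. Our band is a stack, in any order, of $2m$ registers of each level~$\rho_j$. Of these, $m$ are \textit{of the first kind} and use the states $0,\pm\mathbf e_1$, and $m$ are \textit{of the second kind} and use the states $0,\mathbf e_2$. The resulting periodic plane has $O(\gamma^{-3})$ faces.

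For integers $|m_1|\le m$ and $0\le m_2\le m$, define a position $B(j,m_1,m_2)$ as follows. Put $r=\rho_j$. At level~$\rho_j$, the first $|m_1|$ registers of the first kind are in state $\operatorname{sign}(m_1)\mathbf e_1$, and the first $m_2$ registers of the second kind are in state~$\mathbf e_2$. All remaining registers of all levels are in state~$0$. Since $m\gamma^3=O(\gamma)$, formula~\eqref{eq_register} gives
\begin{equation}\label{eq_grid}
(r,d_1,d_2)=\Psi(\rho_j,\gamma^2m_1,\gamma^2m_2)+O(\gamma),
\end{equation}
where $\Psi(\rho,x_1,x_2)=\bigl(\rho,c_1(\rho)x_1,c_2(\rho)x_2\bigr)$.

We claim that two positions whose triples $(j,m_1,m_2)$ differ by~$1$ in one entry are joined by a flex along which both~\eqref{eq_grid} and~$(*)$ hold. To change $m_1$ or~$m_2$, we change the state of one register. To pass from $j$ to~$j+1$, we treat the registers of level~$\rho_j$ in non-zero states one at a time: we reset such a register to~$0$, and then put the corresponding register of level~$\rho_{j+1}$ into the state just released.

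During these flexes $r$ stays within~$2\gamma$ of the levels of all registers not in state~$0$. At most one register is in transition, and the number of registers in each non-zero state differs by at most one from its initial value. Since $c_i(\rho_{j+1})-c_i(\rho_j)=O(\gamma)$, the total shift changes by $O(m\gamma^3+\gamma^2)=O(\gamma)$. For small~$\gamma$, formula~\eqref{eq_register} also shows that every register not in transition has a shift with non-negative second coordinate. The claim follows. By Lemma~\ref{lem_close}, these flexes extend to embedded flexes of the periodic plane.

The points $(\rho_j,\gamma^2m_1,\gamma^2m_2)$ form a rectangular grid of mesh at most~$\gamma$ in a box containing~$\Psi^{-1}(\Omega)$. For each $G\in\Omega$, choose a grid point nearest to~$\Psi^{-1}(G)$, and let $\theta^G$ be the corresponding position. Given a path~$g$, divide $[0,1]$ into segments on each of which $\Psi^{-1}g$ varies by less than~$\gamma$. On each segment, join the grid points chosen for its two ends by a shortest path in the grid, and perform the corresponding flexes in succession. This grid path stays within~$O(\gamma)$ of~$\Psi^{-1}g(t)$. By~\eqref{eq_grid}, we obtain $|G(\theta_t)-g(t)|=O(\gamma)$, with a constant independent of~$g$. It remains to take for~$\gamma$ a small multiple of~$\varepsilon$.
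\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem_log}]
\textsl{Upper bound.} We use cells of a single level $\rho\in I\setminus I'$ and of strengths $\kappa_j=2^{-j/2}\kappa_0$, $j=0,\ldots,n$. For $r\in I'$, the coefficient of~$v$ in~\eqref{eq_cell} lies between $c'2^{-j}$ and~$c''2^{-j}$ for some constants $c',c''>0$. Fix an integer $m\ge\max(L,2c'')/c'$ and stack $2m$ cells of each strength. Half of them use the states $0,\pm\mathbf e_1$, and the other half use the states $0,\mathbf e_2$. Condition~$(*)$ always holds. All choices of states are joined by flexes through $r=\rho$.

Given $(r,d_1,d_2)\in\Omega$, approximate $|d_1|$ and~$d_2$ from below greedily, using cells in order of decreasing strength. After stage~$j$ the remainder is less than $c''2^{-j}\le mc'2^{-j-1}$, so there are enough cells for the next stage. Thus $O(n)$ faces give the accuracy~$O(2^{-n})$.

\textsl{Lower bound.} If $\theta$ has $n$ faces, then the torus $K/\Lambda$ has $n/2$ vertices. The periodic maps with the same edge lengths form a set $X\subset\R^{3n/2+6}$ given by quadratic equations, and the $g_{ij}$ are quadratic functions on it. (Here we allow $a$ and~$b$ to be collinear; Theorem~\ref{theorem_GG} is proved in~\cite{GG} in this generality.) By that theorem, all but finitely many planes $g_{ij}=\mathrm{const}$ meet $G(X)$ in a finite set. The cardinality of this set does not exceed the number of connected components of $X\cap\{g_{ij}=\mathrm{const}\}$. By Milnor's bound~\cite{Mln}, a subset of~$\R^q$ given by quadratic equations has at most~$3^q$ components.

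Using $O(\varepsilon^{-1})$ such planes, cut out of~$\Omega$ at least $c'\varepsilon^{-3}$ boxes with sides between $3\varepsilon$ and~$4\varepsilon$. If every point of~$\Omega$ is within~$\varepsilon$ of~$\cG(\theta)$, then $\cG(\theta)$ meets the interior of each box. Being connected, it also meets the boundary of each box. A point belongs to at most eight boxes. Hence $\varepsilon^{-3}=O(\varepsilon^{-1}3^{3n/2})$, as required.
\end{proof}

\section{Proof of Lemma~\ref{lem_switch}}\label{section_switch}

\textsl{The first flex.} For $r,\rho\in I$ and small~$\kappa$, put
$$
c=\frac{\kappa(\rho^2-r^2)}{rw},\qquad e=\kappa u+c\,(w,-r,0)+\sqrt{1-c^2}\,E.
$$
Then $|e|^2=1+\kappa^2$, $(e,u)=\kappa$, and $(e,u')=\kappa(2\rho^2-1)$ are independent of~$r$. Consider the points
$$
A_0=0,\qquad D_0=u,\qquad A_1=e,\qquad D_1=u+e,\qquad A_2=e+E,
$$
and write $A_i'=A_i+p$. Take the six triangles
$$
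A_0D_0A_1,\quad A_0'D_0A_1',\quad D_0A_1D_1,\quad D_0A_1'D_1,\quad A_1D_1A_2,\quad A_1'D_1A_2'
$$
and their translates by~$\Z p$. They are halves of parallelograms spanned by one of the vectors $u,u'$ and one of the vectors~$e,E$. So their edge lengths do not depend on~$r$. They form a strip between $Z_r$ and the zigzag $\ldots A_2D_1A_2'\ldots$

The point reflection $X\mapsto A_2+D_1-X$ preserves the latter zigzag and takes $Z_r$ to~$Z_r+d$, where
\begin{equation}\label{eq_d}
d=A_2+D_1-u.
\end{equation}
Let $B^0(r)$ be the union of the strip and its reflection.

\textsl{Changing one edge.} We temporarily change the squared length of $A_1D_1$ from $1$ to~$1+\eta$, keeping $r$, the points $A_0,D_0,A_1$, and all other edge lengths. The point~$D_1$ is determined by its distances to $A_1,A_1',D_0$, and then $A_2$ is determined by its distances to $A_1,D_1,D_1-p$. For $\kappa=\eta=0$ the corresponding triples of edge vectors are
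$$
(u,\ -u',\ E)\qquad\text{and}\qquad(E,\ E-u,\ E+u'),
$$
and both are linearly independent. By the implicit function theorem and compactness, $D_1$ and~$A_2$ are analytic functions of $(r,\rho,\kappa,\eta)$ for $r,\rho\in I$ and small $\kappa,\eta$. Differentiating the six distance equations at $\kappa=\eta=0$, we find
$$
\frac{\partial D_1}{\partial\eta}=\frac{\partial A_2}{\partial\eta}=\Bigl(\frac1{4r},\frac1{4w},0\Bigr).
$$
Define $d$ by~\eqref{eq_d} and put $q=|A_2-D_0|^2$. At $\kappa=\eta=0$ we have $A_2-D_0=2E-u$, so that
\begin{equation}\label{eq_der}
\frac{\partial d}{\partial\eta}=\Bigl(\frac1{2r},\frac1{2w},0\Bigr),\qquad \frac{\partial q}{\partial\eta}=-1.
\end{equation}

\textsl{The second flex.} For $\eta=0$ we have
$$
q=|e+E-u|^2=q_0-2\bigl(1-\sqrt{1-c^2}\bigr),\qquad q_0=(1-\kappa)^2+4.
$$
By~\eqref{eq_der}, for small~$\kappa$ the equation $q=q_0$ has a unique small solution~$\eta$. It has the form
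\begin{equation}\label{eq_eta}
\eta=-c^2H(r,\rho,\kappa),
\end{equation}
where $H$ is analytic and $H(r,\rho,0)=1$. Take the vertices corresponding to this~$\eta$. Replace the two triangles adjacent to~$A_1D_1$ by the triangles $D_0A_1A_2$ and~$D_0D_1A_2$, and do the same in all translates. The edge of variable length has disappeared, and the new edge~$D_0A_2$ has constant squared length~$q_0$. Let $B^1(r)$ be the union of this strip and its reflection in the midpoint of~$A_2D_1$.

At $r=\rho$ we have $c=\eta=0$, so the two families have the same vertices. Moreover, the points $A_1,D_0,D_1,A_2$ then lie in one plane. In the frame with origin~$A_1$ and axes $u,E$, they have coordinates
$$
(0,0),\qquad(1-\kappa,-1),\qquad(1,0),\qquad(0,1).
$$
They form a strictly convex quadrilateral with diagonals $A_1D_1$ and~$D_0A_2$. Divide it, together with its translates and their reflections, into four triangles by both diagonals. This gives $16$ triangles per period, and both $B^0$ and~$B^1$ are flexes of this one triangulated surface.

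As $\kappa\to0$, both families tend to a triangulation of the prism $Z_r+[0,3]E$, uniformly in $r,\rho\in I$. This triangulation projects bijectively onto a strip in the $(x,z)$-plane. The same is then true for small~$\kappa$, since the boundary vertices stay in the planes $z=0$ and $z=d_3$. Thus $B^0(r)$ and~$B^1(r)$ are bands lying in the layer $-1\le y\le w+1$.

Finally, \eqref{eq_der} and~\eqref{eq_eta} give $d_i^1-d_i^0=-\kappa^2(r-\rho)^2P_i$, where the $P_i$ are analytic and
$$
P_1(r,\rho,0)=\frac{(r+\rho)^2}{2r^3w^2},\qquad P_2(r,\rho,0)=\frac{(r+\rho)^2}{2r^2w^3}.
$$
These functions remain positive for small~$\kappa$. \qed

\section{Rational curves}\label{section_rational}

\begin{proof}[Proof of Theorem~\ref{theorem_exact}\textup{(a)}]
By semialgebraic choice, on a subinterval of~$J$ there are realizations of~$K$, with the edge lengths of~$\theta$ and Gram matrix~$G(s)$, whose coordinates are analytic algebraic functions of~$s$. Fix~$j$ and embed the field they generate over~$\C(s)$ into $F=\C((\pi))$ so that $s+s_j$ is a positive power of~$\pi$. Lemma~\ref{lem_GG} gives a primitive $\lambda_j\in\Lambda$ in the kernel of~$R_j$. Since $R_j$ then has rank one, a period $\nu\in\Lambda$ satisfies $(\nu,\nu)\in\cO$ only if $\nu\in\Z\lambda_j$.

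Identify $F^3$ with the space of traceless $2\times2$ matrices so that $X^2=(X,X)\cdot1$. The homothety classes of $\cO$-lattices in~$F^2$ are the vertices of a tree~\cite[Ch.~II]{Ser}. We say that $X$ \textit{preserves} the class of a lattice~$U$ if $XU\subset U$. If $X$ preserves two vertices, then it preserves all vertices between them. An edge~$\tau$ of the tree is given by lattices $U\supsetneq U'\supsetneq\pi U$. If $X$ preserves both its ends, let $\chi_\tau(X)\in\C$ be the eigenvalue of~$X$ on~$U/U'$. This function is additive, and $\chi_\tau(X)^2=(X,X)|_{\pi=0}$.

If $X,Y$ are two edge vectors of a triangle, then their inner products are constants. So the $\cO$-span of $1,X,Y,XY$ is a ring, and it preserves some lattice. Thus we may assign to each triangle of the torus~$K/\Lambda$ a vertex of the tree preserved by its edge vectors. These vertices span a finite subtree~$\mathcal T$. For an edge~$\tau$ of~$\mathcal T$, let $\Sigma_\tau$ be the union of the edges of the torus whose two triangles are assigned to different sides of~$\tau$. The vector of such an edge preserves both ends of~$\tau$, and $\chi_\tau$ of it is plus or minus its length.

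Suppose that some $\Sigma_\tau$ contains a closed walk of non-zero class $\nu\in H_1(K/\Lambda)=\Lambda$. The translation vector~$\nu$ is the sum of the edge vectors of the walk. So it preserves both ends of~$\tau$, and $\chi_\tau(\nu)$ is real. Hence $(\nu,\nu)\in\cO$, so that $\nu\in\Z\lambda_j$, and $(\nu,\nu)|_{\pi=0}\ge0$. This is the required inequality.

It remains to exclude the case in which all closed walks in all~$\Sigma_\tau$ are null-homologous. Then each~$\Sigma_\tau$ lies in a union of disjoint discs, so one component of its complement carries the whole first homology of the torus. The triangles of this component are assigned to one side of~$\tau$; direct $\tau$ towards that side. Choose a vertex~$o$ of~$\mathcal T$ with no outgoing edges, and let $\mathfrak m$ be the module of traceless matrices preserving~$o$. The edge vectors modulo~$\mathfrak m$ form a cocycle~$\omega$ on the torus.

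For an edge~$\tau$ at~$o$, let $\omega_\tau$ equal~$\omega$ on the edges whose two triangles are both assigned beyond~$\tau$, and let it be zero elsewhere. If an edge of the torus is not of this kind for any~$\tau$, then the path between its two assigned vertices contains~$o$, so $\omega$ vanishes on it. Hence $\omega=\sum\omega_\tau$, and each $\omega_\tau$ is a cocycle. It vanishes on the triangles not assigned beyond~$\tau$, which carry the whole first homology. Therefore $\omega$ has zero periods, that is, $a,b\in\mathfrak m$. Then all entries of~$G(s)$ lie in~$\cO$, contradicting $R_j\ne0$.
\end{proof}

We turn to~(b). Write $s_j=k_j^2$, $k_j>0$. The matrix~$R_j$ is a multiple of $\xi_j\otimes\xi_j$, where $\xi_j\colon\Lambda\to\Z$ is surjective with kernel~$\Z\lambda_j$. Let $V\subset\R^3$ be the plane $z=0$. Given unit vectors $f_j\in V$, consider the moving unit vectors
$$
x_j(t)=\frac{(k_j^2-t^2)f_j+2k_jt\,E}{k_j^2+t^2}.
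$$
The residue of~$x_j$ at $t=\ii k_j$ is proportional to $f_j+\ii E$. For $y\in V\oplus\bigoplus_{l\ne j}\R x_l$, put $\ev_j(y)=\bigl(y(\ii k_j),f_j+\ii E\bigr)$, where the inner product is extended bilinearly. This is a real linear functional:
\begin{equation}\label{eq_ev}
\ev_j(v)=(v,f_j)\ \ (v\in V),\qquad
\ev_j(x_l)=\frac{(k_l^2+k_j^2)(f_l,f_j)-2k_lk_j}{k_l^2-k_j^2}.
\end{equation}

\begin{lem}\label{lem_factor}
Under the hypotheses of~\textup{(b)}, there exist unit vectors $f_j\in V$, numbers $\gamma_j\in\R$, and a homomorphism $\Phi_0\colon\Lambda\to V$ such that the map
$$
\Phi(\nu)=\Phi_0(\nu)+\sum_j\gamma_j\xi_j(\nu)\,x_j(t)
$$
satisfies $(\Phi(\nu),\Phi(\nu'))=G(t^2)(\nu,\nu')$ and $\ev_j(\Phi(\lambda_j))=0$ for all~$j$.
\end{lem}

\begin{proof}
Consider the ternary form $Q=G(s)\oplus\langle s\det G(s)\rangle$ over~$\R(s)$. Its determinant is~$s$ modulo squares. It is positive definite for $s>0$. For almost all $s<0$ it has exactly one negative eigenvalue, since $G(s)$ is not negative definite. By a theorem of Witt~\cite{Wit}, a non-degenerate form over~$\R(s)$ is determined by its dimension, its determinant, and its signatures at almost all real points. So $Q\cong\langle1,1,s\rangle$.

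Put $A=\R[s]$, and let $L\subset\Lambda\otimes A$ consist of all~$\nu$ such that $s+s_j$ divides~$\xi_j(\nu)$ for every~$j$. The bilinear form~$Q$ is $A$-valued on~$L$. Let $L'\supset L$ be a maximal lattice of rank three on which $Q$ is $A$-valued. We show that $L'$ has a basis in which $Q=\langle1,1,s\rangle$.

Over the completion of~$A$ at a prime~$\varpi$, the lattice~$L'$ has an orthogonal basis. By maximality, the diagonal entries are units or units times~$\varpi$. The entries of the second kind, divided by~$\varpi$, give a form over the residue field. This form is anisotropic, since a lift of an isotropic vector could be divided by~$\varpi$ and adjoined to the lattice. By Springer's theorem \cite[Ch.~VI]{Lam}, its Witt class depends only on~$Q$. So its dimension is~$1$ for $\varpi=s$ and $0$ otherwise. Hence $\det L'$ is a constant multiple of~$s$.

Choose a basis $m_1,m_2,m_3$ of~$L'$ minimizing the sum of the degrees $\delta_i=\deg Q(m_i,m_i)$. By the Cauchy--Schwarz inequality, the matrix $\bigl(s^{-(\delta_i+\delta_l)/2}Q(m_i,m_l)\bigr)$ has a limit as $s\to+\infty$, with zero entries where $\delta_i-\delta_l$ is odd. If the limit were singular, it would have a null vector~$(c_l)$ supported on indices with $\delta_l$ of one parity. Taking $i$ in the support with the largest~$\delta_i$ and replacing $m_i$ by $\sum c_ls^{(\delta_i-\delta_l)/2}m_l$, we would decrease~$\delta_i$. So the limit is non-singular, and $\sum\delta_i=\deg\det L'=1$. Thus all entries $Q(m_i,m_l)$ but one diagonal entry are constant. Orthogonalization over~$\R$ gives the desired basis.

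Let $\varphi(\nu)\in\R(s)^3$ be the coordinates of $\nu\in\Lambda$ in this basis. Since $L\subset L'$, the vector~$\varphi(\nu)$ has at most simple poles at the points~$-s_j$ and no other finite poles, and $\varphi(\lambda_j)$ is regular at~$-s_j$. So the residue of~$\varphi(\nu)$ at~$-s_j$ is $\xi_j(\nu)n_j$ for some $n_j\in\R^3$. The form~$G$ has a simple pole there, and $G(\lambda_j,\cdot)$ has none. Hence $n_j\ne0$ and
\begin{equation}\label{eq_iso}
Q(n_j,n_j)=Q(\varphi(\lambda_j),n_j)=0\qquad\text{at }s=-s_j.
\end{equation}
Therefore $n_j$ is proportional to $(k_jf_j,1)$ for a unit vector $f_j\in V$.

The substitution $s=t^2$, $(y_1,y_2,y_3)\mapsto(y_1,y_2,ty_3)$ turns $Q$ into the Euclidean inner product. Let $\Phi$ be the image of~$\varphi$. The vector~$x_j$ is the image of $\bigl((s_j-s)f_j,2k_j\bigr)/(s+s_j)$, whose residue is $2k_j(k_jf_j,1)$. So, for suitable~$\gamma_j$, the difference $\Phi(\nu)-\sum\gamma_j\xi_j(\nu)x_j$ is polynomial in~$t$. It is bounded as $t\to\infty$ and its third coordinate is odd, so it is a constant vector in~$V$. Finally, \eqref{eq_iso} gives $\ev_j(\Phi(\lambda_j))=0$.
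\end{proof}

To build a surface with periods $\Phi(\alpha)$ and~$\Phi(\beta)$, we use a group. Let $J'=\{\sqrt s:s\in J\}$. The group~$\Gamma$ has a generator~$[y]$ for each continuous map $y\colon J'\to\R^3$ of constant length, and the relations
\begin{equation}\label{eq_rel}
[y][y']=[y+y']\qquad\text{whenever $(y,y')$ is constant.}
\end{equation}
In particular, $[y]$ and~$[y']$ commute in this case. The rule $[y]\mapsto y$ assigns to each element of~$\Gamma$ its \textit{total vector}, whose length may vary.

\begin{lem}\label{lem_commute}
For $\Phi$ as in Lemma~\ref{lem_factor}, there are commuting elements $w_\alpha,w_\beta\in\Gamma$ with total vectors $\Phi(\alpha)$ and~$\Phi(\beta)$.
\end{lem}

We prove this lemma in Section~\ref{section_commute}.

\begin{proof}[Proof of Theorem~\ref{theorem_exact}\textup{(b)}]
Let $Y$ be the simplicial complex whose vertices are the continuous maps $J'\to\R^3$, and whose simplices are the finite sets of maps with constant mutual distances. A word in the generators of~$\Gamma$ defines an edge path in~$Y$ starting at any given vertex. The loop defined by a relation~\eqref{eq_rel} lies in a simplex. So the loop defined by $w_\alpha w_\beta w_\alpha^{-1}w_\beta^{-1}$ is null-homotopic.

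Hence there is a simplicial map of a triangulated square to~$Y$ under which the horizontal sides read~$w_\alpha$ and the vertical sides read~$w_\beta$. Adding a collar, we may assume that the boundary of the square is a full subcomplex. Copies of this square then tile a simplicial plane~$K$ with a free action of~$\Lambda$. The images of opposite sides differ by the translations $\Phi(\beta)$ and~$\Phi(\alpha)$, so the map extends equivariantly to a simplicial map $K\to Y$. Evaluating it at $t=\sqrt s$, we obtain a flex with Gram matrix~$G(s)$.
\end{proof}

\section{Proof of Lemma~\ref{lem_commute}}\label{section_commute}

Let $X_j$ be the additive group~$\R x_j$, and let $e_j\in V$ be a unit vector orthogonal to~$f_j$. For $l\ne j$, the functional~$\ev_j$ defines a homomorphism from the free product $V*X_l$ to~$\R$. Denote its kernel by~$H_{lj}$. Let $\Gamma_0$ be the quotient of $V*X_1*\cdots*X_N$ by the following relations:
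\begin{itemize}
\item[1)] $\R e_j$ commutes with~$X_j$ for each~$j$;
\item[2)] $H_{lj}$ commutes with~$H_{jl}$ for all $l\ne j$.
\end{itemize}

\textsl{Step 1. The rule $y\mapsto[y]$ defines a homomorphism $\Gamma_0\to\Gamma$.} Relations~1) hold in~$\Gamma$ because $(e_j,x_j)=0$. For relations~2) there are two cases.

Suppose that $f_l$ and~$f_j$ are not parallel. Then $\ev_j(e_l)\ne0$, so there is a vector $u_{lj}\in x_l+\R e_l$ with $\ev_j(u_{lj})=0$. Modulo~1), the group $V*X_l$ is $\R e_l\times(\R e_j*\R u_{lj})$, and $H_{lj}$ is the second factor. Let $y\in\{e_j,u_{lj}\}$ and $y'\in\{e_l,u_{jl}\}$. Then $(y,y')$ is a real rational function of~$t$, bounded at infinity, with at most simple poles at $\pm\ii k_j$ and~$\pm\ii k_l$. Its residues there are multiples of $\ev_j(y)=0$ and $\ev_l(y')=0$. So it is constant, and 2) follows from~\eqref{eq_rel}. Geometrically, these four vectors are the edges at a vertex of a discrete Voss surface, cf.~\cite{SBH}.

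Now suppose that $f_j=\sigma f_l$, $\sigma=\pm1$. Identify the plane spanned by $f_l$ and~$E$ with~$\C$, so that $f_l=1$ and $E=\ii$. Put
$$
x=x_l=\frac{k_l+\ii t}{k_l-\ii t},\qquad x'=\sigma x_j=\frac{\sigma k_j+\ii t}{\sigma k_j-\ii t},\qquad \mu=\frac{k_l-\sigma k_j}{k_l+\sigma k_j}\ne0.
$$
A direct calculation gives $x-\mu-x'+\mu xx'=0$. The quadrilateral with these four consecutive sides has real cross-ratio~$\mu^{-2}$, and it is not contained in a line for $t>0$. So it is inscribed in a circle. On the axis of this circle, choose continuously a point at a fixed large distance from the vertices; the resulting cone is half of a Bricard octahedron. Its four rigid triangles, scaled by $c\in\R$, show that in~$\Gamma$
$$
[cx][-c\mu][-cx']=[-c\mu xx'].
$$
The right-hand side is a homomorphism in~$c$. Equate the product of the left-hand sides for $c$ and~$c'$ with the left-hand side for $c+c'$. After cancelling $[cx]$ on the left and $[-c'x']$ on the right, we see that
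$$
S(c')=[c'x][-c'\mu]\qquad\text{commutes with}\qquad S'(c)=[-c\mu][-cx'].
$$
By~\eqref{eq_ev}, these words lie in $H_{lj}$ and~$H_{jl}$ respectively. The identity $[cx]S(c')[-cx]=S(c+c')S(c)^{-1}$ shows that the words~$S(c')$ generate a normal subgroup of $\R f_l*X_l$. Therefore they generate the whole kernel of~$\ev_j$ on this group. Together with~$\R e_l$, they generate $H_{lj}$ modulo~1). In the same way, $H_{jl}$ is generated by the words~$S'(c)$ and $\R e_j=\R e_l$. Since $e_l$ is orthogonal to the plane under consideration, 2) follows.

\textsl{Step 2. The commutator subgroup of~$\Gamma_0$.} Put $\Pi_j=\R f_j*X_j$. Define $\pi_j\colon\Gamma_0\to\Pi_j$ to be the identity on~$X_j$, and $y\mapsto\ev_j(y)f_j$ on~$V$ and on each~$X_l$, $l\ne j$. This map kills $e_j$ and all~$H_{lj}$, and it sends $V$ and all~$X_l$, $l\ne j$, to one abelian group. So it respects the relations. The natural map $\Pi_j\to\Gamma_0$ is a section of~$\pi_j$.

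Let $N_j\subset\Gamma_0$ be the commutator subgroup of $\langle V,X_j\rangle$. By~1), it is the image of~$[\Pi_j,\Pi_j]$. Hence $\pi_j$ maps $N_j$ isomorphically onto~$[\Pi_j,\Pi_j]$.

For $l\ne j$ we have $N_j\subset H_{jl}$, where we use the same notation for the images in~$\Gamma_0$. So $N_j$ is killed by~$\pi_l$ and commutes with~$H_{lj}$, in particular with~$N_l$. Since $\ev_j(V)=\R$, we also have $X_l\subset H_{lj}V$. Therefore $N_j$ is normal in~$\Gamma_0$. In the quotient by $N_1\cdots N_N$, the subgroup~$V$ is central, and $X_l\subset H_{lj}V$ commutes with $X_j\subset H_{jl}V$. So this quotient is abelian. We conclude that the maps~$\pi_j$ give an isomorphism
\begin{equation}\label{eq_comm}
[\Gamma_0,\Gamma_0]\cong\prod_j[\Pi_j,\Pi_j].
\end{equation}

\textsl{Step 3. Choice of the elements.} Regard $\Phi$ as a homomorphism from~$\Lambda$ to the abelianization $V\oplus\bigoplus X_j$ of~$\Gamma_0$. The image of~$\Phi(\lambda_j)$ in the abelianization of~$\Pi_j$ is zero, because $\xi_j(\lambda_j)=0$ and $\ev_j(\Phi(\lambda_j))=0$. So there is an element $g_j\in\Pi_j$ such that the image of each~$\Phi(\nu)$ is the class of~$g_j^{\xi_j(\nu)}$.

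Choose lifts $w_\alpha,w_\beta\in\Gamma_0$ of $\Phi(\alpha),\Phi(\beta)$. By~\eqref{eq_comm}, we can multiply them by elements of~$[\Gamma_0,\Gamma_0]$ so that
$$
\pi_j(w_\alpha)=g_j^{\xi_j(\alpha)},\qquad\pi_j(w_\beta)=g_j^{\xi_j(\beta)}\qquad\text{for all }j.
$$
Then every~$\pi_j$ kills the commutator of $w_\alpha$ and~$w_\beta$. By~\eqref{eq_comm} again, this commutator is trivial. The images of $w_\alpha$ and~$w_\beta$ in~$\Gamma$ are the required elements. \qed

\begin{thebibliography}{99}

\bibitem{Che} N.~Cheng, L.\,M.~Kamp, Y.~Feng, W.~Sun, K.~Bertoldi, D.\,Z.~Rocklin, \textit{Nonlinear curvature-free periodic folding in origami via symmetry classification of linear modes}, arXiv:2610.08635.

\bibitem{CSW} R.~Connelly, I.~Sabitov, A.~Walz, \textit{The bellows conjecture}, Beitr\"age Algebra Geom. \textbf{38} (1997), 1--10.

\bibitem{CS} M.~Culler, P.\,B.~Shalen, \textit{Varieties of group representations and splittings of $3$-manifolds}, Ann. of Math. \textbf{117} (1983), 109--146.

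\bibitem{GG} A.\,A.~Gaifullin, S.\,A.~Gaifullin, \textit{Deformations of period lattices of flexible polyhedral surfaces}, Discrete Comput. Geom. \textbf{51} (2014), 650--665; arXiv:1306.0240.

\bibitem{GGLS} M.~Gallet, G.~Grasegger, J.~Legersk\'y, J.~Schicho, \textit{Zero-sum cycles in flexible polyhedra}, arXiv:2009.14041.

\bibitem{GP} A.~Glazyrin, I.~Pak, \textit{Domes over curves}, arXiv:2005.02555.

\bibitem{Lam} T.\,Y.~Lam, \textit{Introduction to Quadratic Forms over Fields}, Amer. Math. Soc., 2005.

\bibitem{Mln} J.~Milnor, \textit{On the Betti numbers of real varieties}, Proc. Amer. Math. Soc. \textbf{15} (1964), 275--280.

\bibitem{Mil} G.\,W.~Milton, \textit{Complete characterization of the macroscopic deformations of periodic unimode metamaterials of rigid bars and pivots}, J. Mech. Phys. Solids \textbf{61} (2013), 1543--1560.

\bibitem{Nas} H.~Nassar, \textit{A topological counting rule for shells}, arXiv:2510.10683.

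\bibitem{PLP} P.\,P.~Pratapa, K.~Liu, G.\,H.~Paulino, \textit{Geometric mechanics of origami patterns exhibiting Poisson's ratio switch by breaking mountain and valley assignment}, Phys. Rev. Lett. \textbf{122} (2019), 155501.

\bibitem{Sab} I.\,Kh.~Sabitov, \textit{The volume as a metric invariant of polyhedra}, Discrete Comput. Geom. \textbf{20} (1998), 405--425.

\bibitem{SBH} W.\,K.~Schief, A.\,I.~Bobenko, T.~Hoffmann, \textit{On the integrability of infinitesimal and finite deformations of polyhedral surfaces}, in: Discrete Differential Geometry, Birkh\"auser, 2008, 67--93.

\bibitem{Ser} J.-P.~Serre, \textit{Trees}, Springer, 1980.

\bibitem{Wit} E.~Witt, \textit{Theorie der quadratischen Formen in beliebigen K\"orpern}, J. Reine Angew. Math. \textbf{176} (1937), 31--44.

\end{thebibliography}

\end{document}
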